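\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dist}[1]{\|#1\|_{\T}}

\begin{document}

\title[Prime zeroes and almost orthogonality]{Prime zeroes of polynomials \\ and almost orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of S. Y. Xiao and S. Yamagishi on the number of prime solutions to a polynomial equation, assuming only that Schmidt's $h$-invariant is large in terms of the degree. The integral over the minor arcs is bounded by a single application of the Cotlar--Stein lemma.
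\end{abstract}

\maketitle

\section{Introduction}

The circle method counts the integer zeroes of a polynomial whose leading form is far enough from degenerate. B. J. Birch \cite{B} measured this by the codimension of the singular locus, now called the Birch rank, and W. M. Schmidt \cite{S} by the $h$-invariant. For a rational form $f$ of degree $d \geq 2$, the \emph{$h$-invariant} $h(f)$ is the smallest $h \geq 0$ for which
\begin{equation}
\label{hinv}
f = U_1V_1 + \cdots + U_hV_h
\end{equation}
with rational forms $U_i, V_i$ of positive degree.

B. Cook and \'{A}. Magyar \cite{CM} counted zeroes with prime coordinates when the Birch rank is large, and conjectured that a large $h$-invariant would suffice. S. Y. Xiao and S. Yamagishi \cite{XY} obtained such a count for a single polynomial when $h^{\star}(f)$ is large. Here $h^{\star}(f)$ is the greatest number of linear $U_i$ in a representation (\ref{hinv}) with $h = h(f)$. The purpose of this paper is to give a simple proof of their theorem.

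Let $b \in \Z[x_1, \ldots, x_n]$ have degree $d \geq 2$ and leading form $f$, and put $h(b) = h(f)$ and $h^{\star}(b) = h^{\star}(f)$. Write $[N]$ for the set of positive integers up to $N$, $e(t) = e^{2\pi i t}$, and $\Lambda(\x) = \prod_i \Lambda(x_i)$, where $\Lambda$ is the von Mangoldt function. We study
$$
\mathcal{M}_b(N) = \sum_{\substack{\x \in [N]^n \\ b(\x) = 0}} \Lambda(\x) = \int_0^1 T(\alpha)\, d\alpha,
\qquad \text{where} \quad
T(\alpha) = \sum_{\x \in [N]^n} \Lambda(\x)\, e(\alpha b(\x)).
$$

\begin{thm}
\label{main}
Let $A_d = 50 \cdot 3^d (d+1)!$, and suppose $h(b) > A_d$. Then there is a constant $C_b$ such that, for every $c > 0$,
$$
\mathcal{M}_b(N) = C_b N^{n-d} + O\left( \frac{N^{n-d}}{(\log N)^c} \right).
$$
Moreover, $C_b > 0$ if $b$ has a non-singular zero in $(\Z_p^{\times})^n$ for every prime $p$ and $f$ has a non-singular zero in $(0,1)^n$.
\end{thm}

Since $h^{\star}(b) \leq h(b)$, we recover \cite[Theorem 1.1]{XY}.

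\begin{cor}
The conclusions of Theorem \ref{main} hold whenever $h^{\star}(b) > A_d$.
\end{cor}

That $h^{\star}$ can be replaced by $h$ is already known. It follows from \cite{CM} together with the bounds for the $h$-invariant in terms of the Birch rank due to A. Lampert and T. Ziegler \cite{LaZ} and to B. Baily and A. Lampert \cite{BL}. Our contribution is the proof, which uses none of these results. We have not tried to make $A_d$ small.

The arguments in \cite{CM} and \cite{XY} separate the variables by passing to the level sets of auxiliary systems of forms, which must first be regularized. J. Liu and L. Zhao \cite{LZ} replaced this by a mean value estimate, on which the recent work of Y. Diao and S. Yamagishi \cite{DY} also rests. That estimate involves the measure of the set of integration. It is therefore applied to dyadic pieces of the minor arcs, together with power-saving bounds for Weyl sums over primes and an analysis of singular loci.

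We proceed as follows. Split the variables as $\x = (\w, \y, \z)$, and regard the sum over $\w$ as a matrix $K_{\alpha}$ with rows indexed by $\y$ and columns by $\z$. On the minor arcs, each entry of $K_\alpha$ saves a power of $\log N$. By Weyl's inequality, $K_{\alpha}K_{\beta}^*$ and $K_{\alpha}^*K_{\beta}$ are small unless $\alpha - \beta$ is very close to a rational with small denominator. The Cotlar--Stein lemma then bounds the norm of $\int K_{\alpha}\, d\alpha$ over all the minor arcs at once. The number-theoretic results we quote are four classical ones, all of which also underlie \cite{XY}: Schmidt's count of zeroes of multilinear forms, Davenport's shrinking lemma, the Vinogradov--Hua estimate in one variable, and the Siegel--Walfisz theorem.

Several ideas are taken from earlier work. The choice of $\w$ and its role come from \cite{CM} and \cite{XY}. Applying Weyl's inequality at a difference of frequencies, uniformly in the lower order terms, is the key step of \cite{LZ}. The closest use of operators that we know is by N. Wang \cite{W}, who counts zeroes with friable coordinates. That paper takes high moments of an operator integrated over the minor arcs when the form has large rank on each of two blocks of variables, and treats the remaining case separately. The proof of the Cotlar--Stein lemma is also a high moment argument; in our setting, Lemma \ref{split} and a shift of variables remove the need for a second case. Our treatment of the major arcs follows the classical pattern of \cite{B} and \cite{H}.

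The paper is arranged as follows. Section \ref{sec h} finds the partition of the variables, and Section \ref{sec op} contains the facts about operators. In Section \ref{sec tech} we derive two exponential sum estimates. Sections \ref{sec minor} and \ref{sec major} treat the minor and the major arcs respectively.

\subsection*{Notation}
We may assume that $N \geq 2$ is an integer. We put $L = \log N$ and
$$
\kappa = 3^d (d+1)!,
$$
so that $A_d = 50\kappa$. The symbol $\E$ denotes an average in which every coordinate runs over $[N]$. We write $\T = \R/\Z$ and $\dist{t}$ for the distance from $t$ to $\Z$. For vectors, $|\cdot|$ and $\dist{\cdot}$ denote the maximum over the coordinates. Implied constants may depend on $b$, on the form $G$ in Section \ref{sec tech}, and on fixed exponents such as $c$, $B$, $C$.

\section{Properties of the $h$-invariant}
\label{sec h}

For rational forms $F$ and $F'$ of degree $d$ we have
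\begin{equation}
\label{hprop}
h(F + F') \leq h(F) + h(F') \quad \text{and} \quad h(F) - 1 \leq h(F|_{x_i = 0}) \leq h(F).
\end{equation}
These are immediate from the definition, since $F - F|_{x_i=0}$ is a multiple of $x_i$.

\begin{lem}
\label{split}
Let $H$ be a positive integer and let $F$ be a form of degree $d$ with $h(F) \geq 2H$. Then the variables of $F$ can be partitioned as $(\y, \z)$ so that
$$
h\big(F(\y,\z) - F(\y,\zero)\big) \geq H \quad \text{and} \quad h\big(F(\y,\z) - F(\zero,\z)\big) \geq H.
$$
\end{lem}

\begin{proof}
Set the variables equal to zero one after another. The $h$-invariant falls from $h(F)$ to $0$ in steps of at most $1$, so at some stage $h(F(\y,\zero)) = H$. The first inequality now follows from subadditivity. The second holds because $F(\y,\z) - F(\zero,\z)$ becomes $F(\y,\zero)$ on setting $\z = \zero$.
\end{proof}

\section{Almost orthogonality}
\label{sec op}

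We identify a function $K : [N]^s \times [N]^t \to \mathbb{C}$ with the operator $(K\varphi)(\y) = \E_{\z} K(\y,\z)\varphi(\z)$ between the $L^2$ spaces of the uniform probability measures. Its operator norm is denoted by $\|K\|$. Since $0 \leq \Lambda \leq L$ on $[N]$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{basic}
\big| \E_{\y,\z}\, \Lambda(\y)\Lambda(\z) K(\y,\z) \big| \leq L^{s+t} \|K\|
\quad \text{and} \quad
\|K\|^2 \leq \E_{\y,\z} |K(\y,\z)|^2.
\end{equation}
Suppose $U = e(P_1)$ and $V = e(P_2)$ for real functions $P_1, P_2$. The kernel of $UV^*$ is $\E_{\z}\, e(P_1(\y,\z) - P_2(\y',\z))$, so the second inequality in (\ref{basic}) yields
\begin{equation}
\label{box}
\|UV^*\|^2 \leq \E_{\y,\y',\z,\z'}\, e\big( P_1(\y,\z) - P_1(\y,\z') - P_2(\y',\z) + P_2(\y',\z') \big).
\end{equation}

We include the standard proof of the next lemma; see \cite[Chapter VII, \S 2]{St}.

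\begin{lem}[Cotlar--Stein]
\label{CS}
Let $K_{\alpha}$ be operators as above, depending continuously on $\alpha \in \T$, and let $\mathfrak{m} \subseteq \T$ be measurable. Suppose that for every $\alpha \in \mathfrak{m}$,
$$
\int_{\mathfrak{m}} \|K_{\alpha}K_{\beta}^*\|^{1/2}\, d\beta \leq \Theta
\quad \text{and} \quad
\int_{\mathfrak{m}} \|K_{\alpha}^*K_{\beta}\|^{1/2}\, d\beta \leq \Theta .
$$
Then $K = \int_{\mathfrak{m}} K_{\alpha}\, d\alpha$ satisfies $\|K\| \leq \Theta$.
\end{lem}

\begin{proof}
Let $M = \max_\alpha \|K_{\alpha}\|$, and abbreviate $K_{\alpha_i}$ to $K_i$. We can bound the norm of $K_1^*K_2K_3^* \cdots K_{2r}$ by grouping its factors in consecutive pairs, beginning with either the first factor or the second. The geometric mean of these two bounds is at most
$$
M\, \|K_1^*K_2\|^{1/2} \|K_2K_3^*\|^{1/2} \cdots \|K_{2r-1}^*K_{2r}\|^{1/2}.
$$
Integrating over $\alpha_{2r}, \ldots, \alpha_1 \in \mathfrak{m}$ in this order gives $\|K\|^{2r} = \|(K^*K)^r\| \leq M\Theta^{2r-1}$. Take $2r$-th roots and let $r \to \infty$.
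\end{proof}

\section{Technical Estimates}
\label{sec tech}

We measure how well $\alpha \in \T$ is approximated by rationals through
$$
Q(\alpha) = \min_{q \in \mathbb{N}} \max\big( q,\ N^d \dist{q\alpha} \big).
$$
By Dirichlet's theorem, $1 \leq Q(\alpha) \leq N^{d/2}$. The set on which $Q(\alpha) \leq X$ has measure at most $2X^2N^{-d}$, and hence
\begin{equation}
\label{Qint}
\int_{\T} Q(\alpha)^{-3}\, d\alpha \ll N^{-d}.
\end{equation}

Let $G \in \Z[x_1, \ldots, x_m]$ be a non-zero form of degree $d$. For $\uu_1, \ldots, \uu_{d-1} \in \Z^m$, let $\Gamma = \Gamma(\uu_1, \ldots, \uu_{d-1}) \in \Z^m$ be the coefficient vector of the linear form $(\uu_1 \cdot \nabla) \cdots (\uu_{d-1} \cdot \nabla) G$. As a function of any one $\uu_i$, it is linear with a symmetric matrix. We quote two results.

\begin{thm}[Schmidt, {\cite[Corollary, p.~280]{S}}]
\label{Schmidt}
For $R \geq 1$ and $\varepsilon > 0$, the number of integer tuples with $|\uu_1|, \ldots, |\uu_{d-1}| \leq R$ and $\Gamma = \zero$ is $O_{G,\varepsilon}(R^{m(d-1) - g + \varepsilon})$, where $g = (\log 2)^d\, h(G)/d!$.
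\end{thm}

\begin{lem}[Davenport, {\cite[Lemma 12.6]{D}}]
\label{shrink}
Let $M$ be a real symmetric $m \times m$ matrix and let $0 < \eta \leq 1/N$. Let $Z(\lambda)$ be the number of $\uu \in \Z^m$ with $|\uu| < \lambda N$ and $\dist{M\uu} < \lambda\eta$. Then $Z(1) \ll_m \lambda^{-m} Z(\lambda)$ for $0 < \lambda \leq 1$.
\end{lem}

The next lemma is Weyl's inequality in the form given to it by Birch and Schmidt. We go through their argument, because we need uniformity in the lower order terms and can afford to lose only a power of $L$.

\begin{lem}
\label{Weyl}
Uniformly in $\alpha \in \T$, in real polynomials $\psi$ of degree less than $d$, and in products of intervals $\mathfrak{B} \subseteq [N]^m$, we have
$$
N^{-m} \sum_{\x \in \mathfrak{B}} e\big(\alpha G(\x) + \psi(\x)\big) \ll L^m\, Q(\alpha)^{-h(G)/\kappa}.
$$
\end{lem}

\begin{proof}
Call the left hand side $\Sigma$. After $d-1$ Weyl differencings the phase is $\alpha\Gamma \cdot \x$ plus a term independent of $\x$, and $\x$ still runs over a box. Thus
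$$
|\Sigma|^{2^{d-1}} \ll N^{-dm} \sum_{|\uu_1|, \ldots, |\uu_{d-1}| < N}\ \prod_{j=1}^m \min\big( N, \dist{\alpha\Gamma_j}^{-1} \big).
$$
For $1 \leq R \leq N$, let $\mathcal{N}(R)$ count the tuples with all $|\uu_i| < R$ and $\dist{\alpha\Gamma} < R^{d-1}N^{-d}$. Cut $\T^m$ into half-open cubes of side $1/N$. For fixed $\uu_1, \ldots, \uu_{d-2}$, if two values of $\uu_{d-1}$ in the same orthant place $\alpha\Gamma$ in the same cube, then their difference gives a tuple counted by $\mathcal{N}(N)$. So each cube receives at most $2^m\mathcal{N}(N)$ tuples, and the sum above is $O((NL)^m \mathcal{N}(N))$. Applying Lemma \ref{shrink} with $\lambda = R/N$ to each $\uu_i$ in turn, we obtain
\begin{equation}
\label{shrunk}
|\Sigma|^{2^{d-1}} \ll L^m N^{-m(d-1)} \mathcal{N}(N) \ll L^m R^{-m(d-1)} \mathcal{N}(R).
\end{equation}

Fix $c_G \geq 1$ with $|\Gamma| \leq c_G |\uu_1| \cdots |\uu_{d-1}|$, and define $R$ by $c_G R^{d-1} = Q(\alpha)/2$. Then $R \leq N$, and we may assume $R \geq 1$, since the lemma is trivial otherwise. Every tuple counted by $\mathcal{N}(R)$ has $\Gamma = \zero$, for a non-zero $q = |\Gamma_j|$ would satisfy $\max(q, N^d\dist{q\alpha}) \leq Q(\alpha)/2$. As $\log 2 > 2/3$, Theorem \ref{Schmidt} and (\ref{shrunk}) give
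$$
|\Sigma|^{2^{d-1}} \ll L^m R^{-(2/3)^d h(G)/d!}.
$$
The lemma follows because $2^{d-1}(d-1)(3/2)^d\, d! \leq \kappa$.
\end{proof}

For sums over primes we use the classical estimate of Vinogradov and Hua \cite{H}. The formulation below is the long interval case of \cite[Theorem 1.3]{MS}.

\begin{thm}[Vinogradov, Hua]
\label{Hua}
For each $B \geq 2$ there is $C_0 = C_0(B,d)$ with the following property. Let $Y$ be a sufficiently large integer, and let $P(x) = \theta x^d + \cdots$ be a real polynomial of degree at most $d$. If
$$
\Big| \sum_{Y < x \leq 2Y} \Lambda(x)\, e(P(x)) \Big| \geq \frac{Y}{(\log Y)^B},
$$
then $\dist{q\theta} \leq (\log Y)^{C_0}\, Y^{-d}$ for some positive integer $q \leq (\log Y)^{C_0}$.
\end{thm}

\begin{lem}
\label{prime}
Let $G \in \Z[w_1, \ldots, w_k]$ be a form of degree $d$, one of whose monomials involves all $k$ variables. For each $B \geq 2$ there is $C > 0$ such that
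$$
\E_{\w}\, \Lambda(\w)\, e\big(\alpha G(\w) + \psi(\w)\big) \ll L^{-B}
$$
whenever $Q(\alpha) > L^C$, uniformly in real polynomials $\psi$ of degree less than $d$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. Suppose first that $k = 1$, so that $G = aw^d$ with $a \neq 0$. Partition $[N]$ into an initial segment of length $O(NL^{-B})$, at most $O(L)$ single points, and the intervals $(Y, 2Y]$ with $Y = \lfloor N/2^j \rfloor \geq NL^{-B}$, $j \geq 1$. If the hypothesis of Theorem \ref{Hua} held for $\alpha G + \psi$ on one of these intervals, then the denominator $|a|q$ would show that $Q(\alpha) \leq |a|L^{C_0 + dB}$. So for $C = C_0 + dB + 1$ it holds on none of them, and the whole sum is $O(NL^{-B})$.

Now suppose that $k \geq 2$. Write $\w = (u, \vv)$ with $u = w_1$, and let $U(u,\vv) = e(\alpha G + \psi)$. By (\ref{box}), $\|U\|^4 = \|UU^*\|^2$ is at most an average to which Lemma \ref{Weyl} applies, with the form
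$$
G(u,\vv) - G(u,\vv') - G(u',\vv) + G(u',\vv').
$$
This form is non-zero, because the given monomial of $G(u,\vv)$ cannot occur in the other three terms. Its $h$-invariant is thus at least $1$, and $\|U\|^4 \ll L^{2k - C/\kappa}$. By (\ref{basic}) the average in the lemma has modulus at most $L^k\|U\|$, which is $O(L^{-B})$ for large $C$.
\end{proof}

\section{Hardy-Littlewood Circle Method: Minor Arcs}
\label{sec minor}

From now on we assume $h(f) > 50\kappa$. Let $\UU_q = (\Z/q\Z)^{\times}$. Given $C > 0$, the \emph{major arcs} are
$$
\mathfrak{M}(C) = \bigcup_{q \leq L^C} \bigcup_{a \in \UU_q} \big\{ \alpha \in \T : \dist{\alpha - a/q} \leq L^C N^{-d} \big\},
$$
and the \emph{minor arcs} are $\mathfrak{m}(C) = \T \setminus \mathfrak{M}(C)$. Note that $Q(\alpha) > L^C$ on $\mathfrak{m}(C)$.

\begin{prop}
\label{minor}
Let $c > 0$. For every sufficiently large $C$, we have
$$
\int_{\mathfrak{m}(C)} T(\alpha)\, d\alpha \ll N^{n-d} L^{-c}.
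$$
\end{prop}

We prepare for the proof in two steps.

\subsection*{Step 1: Choice of the variables}
Pick any monomial of $f$, and let $\w$ consist of the variables occurring in it. There are at most $d$ of them, so by (\ref{hprop}) the form $F = f|_{\w = \zero}$ has $h(F) \geq 48\kappa$. Partition the remaining variables as $(\y,\z)$, with $s$ and $t$ coordinates respectively, by applying Lemma \ref{split} to $F$ with $H = 24\kappa$. Then
\begin{equation}
\label{large}
h\big(F(\y,\z) - F(\y,\z')\big) \geq 24\kappa
\quad \text{and} \quad
h\big(F(\y,\z) - F(\y',\z)\big) \geq 24\kappa,
\end{equation}
as we see from (\ref{hprop}) on setting $\z' = \zero$ and $\y' = \zero$. Define
$$
U_{\alpha,\w}(\y,\z) = e\big(\alpha b(\w,\y,\z)\big)
\quad \text{and} \quad
K_{\alpha} = \E_{\w}\, \Lambda(\w)\, U_{\alpha,\w},
$$
so that
\begin{equation}
\label{TK}
T(\alpha) = N^n\, \E_{\y,\z}\, \Lambda(\y)\Lambda(\z) K_{\alpha}(\y,\z).
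\end{equation}

\subsection*{Step 2: Almost orthogonality of the operators $K_{\alpha}$}
We claim that for all $\alpha, \beta \in \T$,
\begin{equation}
\label{orth}
\|K_{\alpha}K_{\beta}^*\| + \|K_{\alpha}^*K_{\beta}\| \ll L^n\, Q(\alpha - \beta)^{-12}.
\end{equation}
Fix $\w$ and $\w'$. Apply (\ref{box}) to $U_{\alpha,\w}U_{\beta,\w'}^*$, and substitute $\y' = \y + \uu$. The phase becomes
$$
\alpha\big( b(\w,\y,\z) - b(\w,\y,\z') \big) - \beta\big( b(\w',\y+\uu,\z) - b(\w',\y+\uu,\z') \big).
$$
For each of the $O(N^s)$ values of $\uu$, the point $(\y,\z,\z')$ runs over a box in $[N]^{s+2t}$. As a polynomial in these variables, the phase equals
$$
(\alpha - \beta)\big( F(\y,\z) - F(\y,\z') \big) + (\text{terms of degree less than } d).
$$
Lemma \ref{Weyl} and the first inequality in (\ref{large}) therefore give
$$
\|U_{\alpha,\w}U_{\beta,\w'}^*\|^2 \ll L^{2n}\, Q(\alpha - \beta)^{-24},
$$
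uniformly in $\w$ and $\w'$. Since $\E_{\w}\Lambda(\w) \ll 1$, the triangle inequality gives the claim for $K_{\alpha}K_{\beta}^*$. Passing to adjoints interchanges $\y$ with $\z$ and changes the sign of the phases. So the same argument, with the second inequality in (\ref{large}), gives the claim for $K_{\alpha}^*K_{\beta}$.

\begin{proof}[Proof of Proposition \ref{minor}]
Let $B = 2c + 3n$. For fixed $\y$ and $\z$, the polynomial $\w \mapsto b(\w,\y,\z)$ has leading form $f(\w,\zero,\zero)$, which contains the monomial chosen in Step 1. If $C$ is large enough, Lemma \ref{prime} shows that $K_{\alpha}(\y,\z) \ll L^{-B}$ uniformly in $\y$, $\z$ and $\alpha \in \mathfrak{m}(C)$. By (\ref{basic}), the left hand side of (\ref{orth}) is then $O(L^{-2B})$ for $\alpha, \beta \in \mathfrak{m}(C)$. Taking the geometric mean of this bound and (\ref{orth}), and then a square root, we obtain
$$
\|K_{\alpha}K_{\beta}^*\|^{1/2} + \|K_{\alpha}^*K_{\beta}\|^{1/2} \ll L^{n/4 - B/2}\, Q(\alpha - \beta)^{-3}.
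$$
By (\ref{Qint}), Lemma \ref{CS} applies with $\Theta \ll L^{n/4 - B/2}N^{-d}$. It now follows from (\ref{TK}) and (\ref{basic}) that
\[
\Big| \int_{\mathfrak{m}(C)} T(\alpha)\, d\alpha \Big| \leq N^n L^{s+t}\, \Big\| \int_{\mathfrak{m}(C)} K_{\alpha}\, d\alpha \Big\| \ll N^{n-d} L^{5n/4 - B/2} \ll N^{n-d}L^{-c}. \qedhere
\]
\end{proof}

\section{Hardy-Littlewood Circle Method: Major Arcs}
\label{sec major}

For $a \in \UU_q$ and $\tau \in \R$, let
$$
S(a,q) = \frac{1}{\phi(q)^n} \sum_{\rr \in \UU_q^n} e\big(a b(\rr)/q\big)
\quad \text{and} \quad
I(\tau) = \int_{[0,1]^n} e\big(\tau f(\boldsymbol{\xi})\big)\, d\boldsymbol{\xi}.
$$

\begin{lem}
\label{approx}
Let $B, C > 0$. For $q \leq L^C$, $a \in \UU_q$ and $|\tau| \leq L^C$, we have
$$
T(a/q + \tau N^{-d}) = N^n S(a,q) I(\tau) + O(N^nL^{-B}).
$$
\end{lem}

\begin{proof}
The Siegel--Walfisz theorem \cite[Corollary 5.29]{IK} gives, for any fixed $D > 0$, any interval $J \subseteq (0,N]$ of length $|J|$ and any residue $r$,
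$$
\sum_{\substack{x \in J \\ x \equiv r \ (\mathrm{mod}\ q)}} \Lambda(x) = \mathbf{1}_{(r,q) = 1} \frac{|J|}{\phi(q)} + O(NL^{-D}).
$$
Cut $(0,1]^n$ into half-open cubes $\mathfrak{C}$ of side $1/M$, where $M = \lceil L^{B+C} \rceil$. Multiplying the above formula over the coordinates and summing over residue classes, we find for large enough $D$ that
$$
\sum_{\x \in N\mathfrak{C}} \Lambda(\x)\, e\big(ab(\x)/q\big) = (N/M)^n \big( S(a,q) + O(L^{-B}) \big).
$$
If $\x \in N\mathfrak{C}$ and $\boldsymbol{\xi} \in \mathfrak{C}$, then $\tau N^{-d}b(\x) = \tau f(\boldsymbol{\xi}) + O(L^{-B})$. In the sum defining $T$ we may thus replace $e(\tau N^{-d}b(\x))$ by the mean of $e(\tau f)$ over $\mathfrak{C}$, at a total cost of $O(N^nL^{-B})$. Summing over the cubes proves the lemma.
\end{proof}

\begin{lem}
\label{decay}
We have $S(a,q) \ll q^{-3}$ and $I(\tau) \ll (1 + |\tau|)^{-3}$.
\end{lem}

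\begin{proof}
We may assume $q \geq 2$ and $|\tau| \geq 2$. Both bounds come from Lemma \ref{Weyl}, applied to $f$ with a suitable value of $N$. We use only that $h(f) \geq 4\kappa$.

First take $N = q$. If $1 \leq q' < q$, then $q^d\dist{q'a/q} \geq q^{d-1} \geq q$, so $Q(a/q) \geq q$. The identity
$$
\mathbf{1}_{(r,q) = 1} = \sum_{\ell \mid q} \frac{\mu(\ell)}{\ell} \sum_{j=1}^{\ell} e(jr/\ell)
$$
expresses coprimality through linear phases. The absolute values of the coefficients sum to at most $\sigma_0(q)$, the number of divisors of $q$. We insert this identity for each coordinate of $\rr \in [q]^n$, and absorb the linear phases into $\psi$. This gives
$$
S(a,q) \ll \Big( \frac{\sigma_0(q)\, q \log q}{\phi(q)} \Big)^n q^{-4} \ll q^{-3}.
$$

Next take $N = \lceil |\tau|^5 \rceil$ and $\alpha = \tau N^{-d}$. If $1 \leq q' \leq |\tau|$, then $|q'\alpha| < 1/2$ and $N^d\dist{q'\alpha} = q'|\tau|$, so $Q(\alpha) \geq |\tau|$. Comparing $I(\tau)$ with a Riemann sum, we obtain
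\[
I(\tau) = \E_{\x}\, e(\alpha f(\x)) + O(|\tau|/N) \ll (\log |\tau|)^n |\tau|^{-4} \ll |\tau|^{-3}. \qedhere
\]
\end{proof}

Put $A(q) = \sum_{a \in \UU_q} S(a,q)$. By Lemma \ref{decay} we have $A(q) \ll q^{-2}$, and both
$$
\mathfrak{S} = \sum_{q=1}^{\infty} A(q) \quad \text{and} \quad \mathfrak{J} = \int_{\R} I(\tau)\, d\tau
$$
converge absolutely. Their tails beyond $L^C$ are $O(L^{-C})$.

Given $c > 0$, choose $C \geq c$ large enough for Proposition \ref{minor}. For large $N$ the major arcs are disjoint, and their total measure is $O(L^{3C}N^{-d})$. Hence Lemma \ref{approx} with $B = 3C + c$ yields
\begin{align*}
\int_{\mathfrak{M}(C)} T(\alpha)\, d\alpha
&= N^{n-d} \sum_{q \leq L^C} A(q) \int_{|\tau| \leq L^C} I(\tau)\, d\tau + O(N^{n-d}L^{-c}) \\
&= \mathfrak{S}\mathfrak{J} N^{n-d} + O(N^{n-d}L^{-c}).
\end{align*}
Together with Proposition \ref{minor}, this proves the asymptotic formula in Theorem \ref{main}, with $C_b = \mathfrak{S}\mathfrak{J}$.

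\subsection{Singular Series and Singular Integral}
It remains to check, by the usual arguments, that $C_b > 0$ under the local conditions of Theorem \ref{main}.

By the Chinese remainder theorem, $A(q)$ is multiplicative. So $\mathfrak{S} = \prod_p \mu_p$, where $\mu_p = \sum_{j \geq 0} A(p^j) = 1 + O(p^{-2})$. If $\nu_j$ is the number of zeroes of $b$ modulo $p^j$ in $\UU_{p^j}^n$, then orthogonality gives
$$
\mu_p = \lim_{j \to \infty} \frac{p^j\nu_j}{\phi(p^j)^n}.
$$
Let $\x^* \in (\Z_p^{\times})^n$ be a non-singular zero of $b$. After relabelling, $\partial b/\partial x_1(\x^*)$ has finite valuation $v$. By Hensel's lemma, every choice of $x_i \equiv x_i^* \pmod{p^{2v+1}}$ for $2 \leq i \leq n$ extends to a zero of $b$ with $x_1 \equiv x_1^* \pmod p$. Thus $\nu_j \geq p^{(j - 2v - 1)(n-1)}$ for $j > 2v$, and $\mu_p > 0$. It follows that $\mathfrak{S} > 0$.

Finally, $I$ is the Fourier transform of the distribution of $f$ on $[0,1]^n$. Since $I$ is integrable, this distribution has a continuous density, whose value at $0$ is $\mathfrak{J}$. Therefore
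$$
\mathfrak{J} = \lim_{\varepsilon \to 0^+} \frac{1}{2\varepsilon}\, \mathrm{vol}\big\{ \boldsymbol{\xi} \in [0,1]^n : |f(\boldsymbol{\xi})| \leq \varepsilon \big\}.
$$
Near a non-singular zero in $(0,1)^n$ we may take $f$ as one of the coordinates, so this volume is $\gg \varepsilon$. Hence $\mathfrak{J} > 0$, and the proof of Theorem \ref{main} is complete.

\end{document}
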